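\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{identity}{Identity}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title{A short derivation of the scalar products and form factors\\ of the antiperiodic XXZ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the antiperiodic XXZ spin-1/2 chain, solved by Separation of Variables. Pei and Terras expressed its scalar products and form factors as determinants labelled by the roots of the $Q$-functions, and also in terms of the transfer matrix eigenvalues. We give a simpler proof of these results. The scalar product equals $\det(1+\alpha L)$, where $L$ is a weighted shift operator on a space of trigonometric polynomials. The Slavnov-type matrix is read off from one partial fraction expansion of the relation that defines $L$, with no auxiliary matrix and no sum over the inhomogeneities. The form factors correspond to rank-one perturbations of the same operator. We also correct a constant in a product formula, and the relation between the form factors of $\sigma^+$ and $\sigma^-$.
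\end{abstract}

\tableofcontents

\section{Introduction}

Bethe Ansatz \cite{Bet31} and the Quantum Inverse Scattering Method (QISM) \cite{FST79} give the spectrum of many spin chains. To reach correlation functions one also needs scalar products, and the matrix elements of local operators between eigenstates, called form factors. For the periodic XXZ chain, both are determinants whose rows and columns are labelled by Bethe roots \cite{Sla89,KMT99}.

The antiperiodic chain is solved instead by Sklyanin's Separation of Variables (SoV) \cite{Skl92,Nic13}. This method also produces determinants, but their rows are labelled by inhomogeneity parameters, which all coincide in the physical model. In the XXX case, Kitanine, Maillet, Niccoli and Terras \cite{KMNT16} converted them into determinants of Izergin \cite{Ize87} and Slavnov \cite{Sla89} type. That argument does not extend to the XXZ case, where the period of the $Q$-function is twice that of the transfer matrix \cite{BBOY95,NT15}. One can avoid this difficulty by using a TQ-equation with an inhomogeneous term, as in \cite{Qiao19,Qian26}, but this leads to different determinants.

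Pei and Terras \cite{PT} solved the problem for the usual TQ-equation. Their main result, Proposition~\ref{p:main} below, is a Slavnov-type formula for the scalar product. They first transform the SoV determinant into a generalized Izergin determinant. They then multiply it by the determinant of a specially designed matrix $\mathcal X$, and evaluate each entry of the product, a sum over the inhomogeneities, by a contour integral. A second auxiliary matrix gives a formula in terms of eigenvalues. The form factors require two further computations: one recombines a sum of $N+1$ determinants, and the other adds an inhomogeneity and sends it to infinity. We know of no other derivation of these formulas.

Here we write the scalar product as $\det(1+\alpha L)$ for an operator $L$ on an $N$-dimensional space of functions. The definition of $L$ says that a certain function has no poles at the inhomogeneities. Its partial fraction expansion therefore involves the roots only, and evaluating it at $N$ points gives the Slavnov-type matrix. This is the whole proof of the main result (Section~\ref{s:main}). No matrix has to be guessed, no sum has to be evaluated, and the Izergin determinant is no longer an intermediate step. The formula in terms of eigenvalues reduces to polynomial division. For the form factors, it is enough to identify one linear form for $\sigma^z$ and one for $\sigma^-$. In this way we prove all five propositions of \cite{PT}, two of which need a correction (Remarks~\ref{r:const} and~\ref{r:plus}).

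Several ingredients are known. The passage from Vandermonde to Izergin determinants by a change of polynomial basis is used in \cite{KMNT16,PT}; see also \cite{Kos12,FW12}, and \cite{MPT23} for a formulation in an arbitrary basis. Form factors appear as modifications of the scalar product determinant in \cite{KMT99,Nic13}. The interpretation of Slavnov's matrix as the matrix of a linear problem is in the spirit of \cite{BS19}, although the linear problem is different here.

Sections~\ref{s:model} and~\ref{s:sov} recall the model and its SoV solution. The results are stated in Section~\ref{s:results}. They are proved in Section~\ref{s:sp} for the scalar products and in Section~\ref{s:ff} for the form factors.

\section{The antiperiodic chain in the QISM framework}\label{s:model}

We use the conventions of \cite{PT}. The monodromy matrix of the chain of length $N$, with anisotropy $\Delta=\cosh\eta$ and inhomogeneities $\xi_1,\dots,\xi_N$, is
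\begin{gather}
T_0(\lambda)=R_{0N}(\lambda-\xi_N)\cdots R_{01}(\lambda-\xi_1)
=\begin{pmatrix}A(\lambda)&B(\lambda)\\ C(\lambda)&D(\lambda)\end{pmatrix},\\
R(\lambda)=\begin{pmatrix}\sinh(\lambda+\eta)&0&0&0\\0&\sinh\lambda&\sinh\eta&0\\0&\sinh\eta&\sinh\lambda&0\\0&0&0&\sinh(\lambda+\eta)\end{pmatrix}.
\end{gather}
For the twist $K=\mathrm{diag}(\kappa,\kappa^{-1})\,\sigma^x$, $\kappa\neq0$, the transfer matrix is
\begin{equation}
\cT(\lambda)=\tr_0[K_0T_0(\lambda)]=\kappa^{-1}B(\lambda)+\kappa\,C(\lambda).
\end{equation}
Its matrix elements, and hence its eigenvalues, belong to the $N$-dimensional space
\begin{equation}
\cE=\operatorname{span}\{e^{(2j-N-1)\lambda}:\ 1\le j\le N\}.
\end{equation}
We set $d(\lambda)=\prod_{n=1}^N\sinh(\lambda-\xi_n)$ and $a(\lambda)=d(\lambda+\eta)$. We assume that $\eta\notin i\pi\mathbb Q$ and that the $2N$ points $\xi_n,\ \xi_n-\eta$ are distinct modulo $i\pi$, so that $ad$ has simple zeros. For any function $F$ we write
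\begin{equation}
F^-(\lambda)=F(\lambda-\eta),\qquad \widehat F(\lambda)=F(\lambda+i\pi).
\end{equation}

For the form factors we need the standard solution of the quantum inverse problem \cite{KMT99,Nic13} (see also \cite[Section~5]{Qiao19}). For any $2\times2$ matrix $X$,
\begin{equation}\label{inverse}
X_n=\prod_{m<n}\cT(\xi_m)\;\tr_0[X_0K_0T_0(\xi_n)]\;\prod_{m\le n}\cT(\xi_m)^{-1},
\qquad
\prod_{m=1}^N\frac{\cT(\xi_m)}{a(\xi_m)}=K^{\otimes N}.
\end{equation}
The case of general $\kappa$ follows from the case $\kappa=1$ by conjugation with $\mathrm{diag}(\kappa,1)^{\otimes N}$. The trace in \eqref{inverse} equals $\cT(\xi_n)-2\kappa^{-1}B(\xi_n)$ for $X=\sigma^z$, and $\kappa D(\xi_n)$ for $X=\sigma^-$.

\section{Separate states and eigenstates of the transfer matrix}\label{s:sov}

For $\bh\in\{0,1\}^N$, let $\xi_n^{(h_n)}=\xi_n-h_n\eta$ and $d_\bh(\lambda)=\prod_n\sinh(\lambda-\xi_n^{(h_n)})$. In the SoV basis $\ket{\bh}$ of \cite{Nic13,NT15},
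\begin{align}
D(\lambda)\ket{\bh}&=d_\bh(\lambda)\ket{\bh},\label{Dact}\\
B(\lambda)\ket{\bh}&=-\sum_{m:\,h_m=0}a(\xi_m)\prod_{l\neq m}\frac{\sinh(\lambda-\xi_l^{(h_l)})}{\sinh(\xi_m-\xi_l^{(h_l)})}\,\ket{\bh+\mathbf e_m},\label{Bact}
\end{align}
where $\mathbf e_m$ is the $m$-th unit vector. Let $V(x)=\prod_{i<j}\sinh(x_j-x_i)$, and write $\xi^{(1-\bh)}$ for $(\xi_1^{(1-h_1)},\dots,\xi_N^{(1-h_N)})$. For $\epsilon=\pm1$, the normalized separate states attached to functions $P$ and $Q$ are defined by
\begin{align}
\langle P,\kappa,\epsilon\ket{\bh}&=\prod_{n=1}^N\Big(\frac{\epsilon}{\kappa}\,\frac{P(\xi_n)}{P(\xi_n-\eta)}\Big)^{1-h_n},\label{left}\\
\ket{Q,\kappa,\epsilon}&=\sum_\bh\prod_{n=1}^N\Big(\epsilon\kappa\,\frac{Q(\xi_n)}{Q(\xi_n-\eta)}\Big)^{1-h_n}\frac{V(\xi^{(1-\bh)})}{V(\xi)}\,\ket{\bh}.\label{right}
\end{align}

\begin{theorem}[\cite{NT15}]\label{t:spec}
For each eigenvalue $\tau$ of $\cT$ there is a function $Q(\lambda)=\prod_{j=1}^N\sinh\frac{\lambda-q_j}2$, with $(Q(\xi_n),Q(\xi_n+i\pi))\neq(0,0)$ for all $n$, such that
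\begin{equation}\label{TQ}
\tau(\lambda)Q(\lambda)=-a(\lambda)Q(\lambda-\eta)+d(\lambda)Q(\lambda+\eta).
\end{equation}
The states $\bra{Q,\kappa,\epsilon}$ and $\ket{Q,\kappa,\epsilon}$ span the left and right eigenspaces for the eigenvalue $\epsilon\tau$.
\end{theorem}

We call such a function $Q$ \emph{on-shell}, and write $\tau=\tau_Q$. Evaluating \eqref{TQ} at $\xi_n$ and $\xi_n+i\pi$ gives
\begin{equation}\label{onshell}
\frac{Q^-}{Q}(\xi_n)=-\frac{Q^-}{Q}(\xi_n+i\pi)=-\frac{\tau_Q(\xi_n)}{a(\xi_n)},\qquad 1\le n\le N.
\end{equation}

\section{Statement of the results}\label{s:results}

The propositions below carry the same numbers as in \cite{PT}. As there, we take
\begin{equation}
P(\lambda)=\prod_{k=1}^N\sinh\frac{\lambda-p_k}{2},\qquad Q(\lambda)=\prod_{j=1}^N\sinh\frac{\lambda-q_j}{2},
\end{equation}
where no $p_k$ or $q_j$ is a zero of $ad$. Each formula is asserted whenever its denominators are non-zero. In every formula this requires the $p_k$ to be distinct modulo $i\pi$, which we assume from now on. All determinants have size $N$.

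\subsection{Scalar products of separate states}

Let $f=PQ/(P^-Q^-)$ and $\alpha=\epsilon\epsilon'\kappa'/\kappa$. By \eqref{left} and \eqref{right}, the scalar product $\langle P,\kappa,\epsilon\ket{Q,\kappa',\epsilon'}$ equals
\begin{equation}\label{Sdef}
\bS(\alpha)=\sum_\bh\mu_\bh(\alpha)\,V(\xi^{(1-\bh)}),\qquad
\mu_\bh(\alpha)=\frac1{V(\xi)}\prod_{m=1}^N[\alpha f(\xi_m)]^{1-h_m}.
\end{equation}
We use the abbreviations
\begin{equation}
w(\lambda)=\frac{Q(\lambda-\eta)\widehat P(\lambda)}{d(\lambda)},\qquad
\tilde w(\lambda)=\frac{Q(\lambda+\eta)\widehat P(\lambda)}{a(\lambda)},\qquad
\mathfrak a_Q=\frac{\tilde w}{w},\qquad
\tilde f=\frac{\widehat P^-Q}{\widehat P\,Q^-}.
\end{equation}
The main result is the following.

\begin{prop}\label{p:main}
The scalar product is given by
\begin{equation}\label{Ize}
\bS(\alpha)=\frac{\det\Big[\frac1{\sinh(\xi_i-p_k)}+\frac{\alpha\tilde f(\xi_i)}{\sinh(\xi_i-p_k-\eta)}\Big]}{\det\Big[\frac1{\sinh(\xi_i-p_k)}\Big]}.
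\end{equation}
Suppose in addition that
\begin{equation}\label{cond}
f(\xi_n+i\pi)=f(\xi_n),\qquad 1\le n\le N.
\end{equation}
Then
\begin{equation}\label{Sla}
\bS(\alpha)=\frac{\det\cS^{(\alpha)}}{\det\cS^{(0)}}
=\frac{\prod_{j,k}\sinh\frac{p_k-q_j-\eta}2\;\det\cS^{(\alpha)}}
{\cosh\frac{\sum_l(p_l-q_l)-N\eta}{2}\,\prod_{i<j}\sinh\frac{p_i-p_j}2\sinh\frac{q_j-q_i}2},
\end{equation}
where
\begin{equation}\label{Smat}
\cS^{(\alpha)}_{jk}=\coth\frac{p_k-q_j-\eta}2+\alpha\,\mathfrak a_Q(p_k)\coth\frac{p_k-q_j}2-\frac{2\alpha\,\tilde w(q_j)}{w(p_k)\sinh(p_k-q_j)}.
\end{equation}
\end{prop}

Neither state has to be an eigenstate. Condition \eqref{cond} holds in particular when $P$ and $Q$ both satisfy the first equality in \eqref{onshell}. In that case there is also a product formula.

\begin{prop}\label{p:prod}
If $P$ and $Q$ satisfy the first equality in \eqref{onshell}, then for all $\alpha,\beta$,
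\begin{equation}\label{prod}
\bS(\alpha)\bS(\beta)=(-1)^Ne^{\sum_i(\xi_i-p_i)}\prod_{i=1}^N\frac{Q(\xi_i)}{Q(\xi_i-\eta)}\;
\frac{\det\bar\cS^{(\alpha,\beta)}}{\det\big[1/\sinh\frac{p_k-q_j-\eta}2\big]},
\end{equation}
where, with $t_\alpha(x)=\alpha e^{-\eta/2}/\sinh\frac{x-\eta}2-1/\sinh\frac x2$,
\begin{multline}
\bar\cS^{(\alpha,\beta)}_{jk}=t_\alpha(p_k-q_j)+\beta e^{-\eta/2}\mathfrak a_Q(p_k)\,t_\alpha(p_k-q_j+\eta)\\
+2\,\frac{w(q_j)}{w(p_k)}\big(1-\alpha\beta e^{-\eta}\mathfrak a_Q(q_j)\big)\frac{e^{(p_k-q_j)/2}}{\sinh(p_k-q_j)}.
\end{multline}
\end{prop}

For eigenstates, the scalar product can be written in terms of the eigenvalues. Let $z_1,\dots,z_N$ be arbitrary, let $\theta_P=e^\lambda\tau_P/d$ and $\theta_Q=e^\lambda\tau_Q/d$, and set
\begin{align}
[\cS^{(\alpha)}_\tau]_{jk}&=\frac{\theta_Q(z_j)-\theta_Q(p_k)}{\sinh(z_j-p_k)}-\alpha\,\frac{\theta_P(z_j)-\theta_P(p_k+\eta)}{\sinh(z_j-p_k-\eta)},\\
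\mathcal N&=\frac{\prod_{i,j}\sinh(z_i-\xi_j)\sinh(\xi_j-p_i)}{\prod_ie^{\xi_i}\tau_Q(\xi_i)\,\prod_{i<j}\sinh(z_j-z_i)\sinh(p_i-p_j)}.
\end{align}

\begin{prop}\label{p:tau}
If $P$ and $Q$ are on-shell, then
\begin{equation}\label{Stau}
\bS(\alpha)=\frac{\det\Big[\frac{\tau_Q(\xi_i)}{\sinh(\xi_i-p_k)}-\frac{\alpha\,\tau_P(\xi_i)}{\sinh(\xi_i-p_k-\eta)}\Big]}{\det\Big[\frac{\tau_Q(\xi_i)}{\sinh(\xi_i-p_k)}\Big]}
=\mathcal N\det\cS^{(\alpha)}_\tau.
\end{equation}
\end{prop}

\begin{rem}\label{r:const}
In \cite{PT}, the right-hand side of \eqref{prod} has an extra factor $2^{-N(N-1)}$. Section~\ref{s:prod} shows that it must be removed. Formula \eqref{Stau} is written there with $\kappa'/\kappa$ in place of $\alpha$, which corresponds to absorbing the signs $\epsilon,\epsilon'$ into $\tau_P,\tau_Q$.
\end{rem}

\subsection{Form factors of the local spins}

Let $P$ and $Q$ be on-shell, and write $\bra P=\bra{P,\kappa,\epsilon}$ and $\ket Q=\ket{Q,\kappa,\epsilon}$. By Theorem~\ref{t:spec}, every pair of eigenstates has this form up to normalization. We fix a site $n$ and set
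\begin{equation}
\chi_j=\frac{Q(\xi_n-\eta)}{P(\xi_n)}\coth\frac{\xi_n-q_j-\eta}2-\frac{Q(\xi_n-\eta+i\pi)}{P(\xi_n+i\pi)}\coth\frac{\xi_n-q_j-\eta+i\pi}2 .
\end{equation}

\begin{prop}\label{p:z}
With $c_z=-\prod_{m\le n}\tau_P(\xi_m)/\tau_Q(\xi_m)$,
\begin{equation}\label{ffz}
\bra P\sigma_n^z\ket Q=c_z\,\frac{\det[\cS^{(1)}-\cP^{(z)}]}{\det\cS^{(0)}}
=c_z\,\mathcal N\det[\cS_\tau^{(1)}+\cP_\tau^{(z)}],
\end{equation}
where the two rank-one matrices are
\begin{equation*}
\cP^{(z)}_{jk}=\chi_j\,\frac{P(\xi_n)\,P(p_k-\eta)}{P(\xi_n-\eta)\,Q(p_k-\eta)},\qquad
[\cP^{(z)}_\tau]_{jk}=\frac{e^{\xi_n}\tau_Q(\xi_n)}{d(p_k)\sinh(z_j-\xi_n)}\,\frac{P(p_k-\eta)\widehat P(p_k)}{P(\xi_n-\eta)\widehat P(\xi_n)}.
\end{equation*}
\end{prop}

\begin{prop}\label{p:pm}
With $c_-=\epsilon\kappa\,e^{\sum_i(\xi_i-p_i)}\prod_{m<n}\tau_P(\xi_m)\big/\prod_{m\le n}\tau_Q(\xi_m)$,
\begin{equation}\label{ffm}
\begin{split}
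\bra P\sigma_n^-\ket Q&=c_-\,\frac{\det[\cS^{(e^{-\eta})}-\cP^{(-)}]-\det\cS^{(e^{-\eta})}}{\det\cS^{(0)}}\\
&=c_-\,\mathcal N\Big(\det[\cS_\tau^{(e^{-\eta})}+\cP_\tau^{(-)}]-\det\cS_\tau^{(e^{-\eta})}\Big),
\end{split}
\end{equation}
where the two rank-one matrices are
\begin{equation*}
\cP^{(-)}_{jk}=\chi_j\,\frac{e^{p_k-\xi_n}a(\xi_n)}{(-2i)^N\,w(p_k)},\qquad
[\cP^{(-)}_\tau]_{jk}=\frac{e^{p_k}a(\xi_n)\tau_Q(\xi_n)}{\sinh(z_j-\xi_n)\prod_l\sinh(\xi_n-p_l)}.
\end{equation*}
Moreover,
\begin{equation}\label{ffp}
\bra P\sigma_n^+\ket Q=\kappa^{-2}\prod_{m=1}^N\frac{\tau_P(\xi_m)}{\tau_Q(\xi_m)}\;\bra P\sigma_n^-\ket Q .
\end{equation}
\end{prop}

\begin{rem}\label{r:plus}
The product in \eqref{ffp} is a sign, by \eqref{inverse} and $K^2=1$. In \cite{PT} the form factors of $\sigma_n^+$ and $\sigma_n^-$ are stated to be equal, but the factor in \eqref{ffp} cannot be omitted. For example, if $N=\kappa=1$, then $\cT=\sinh\eta\;\sigma^x$, and the matrix elements of $\sigma^\pm$ between the eigenvectors $(1,1)$ and $(1,-1)^t$ are $\mp1$.
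\end{rem}

\section{Derivation of the scalar products}\label{s:sp}

We use three classical facts.

\emph{Vandermonde's determinant.} For any $F_1,\dots,F_N\in\cE$,
\begin{equation}\label{vdm}
\det[F_k(x_i)]=c\,V(x),
\end{equation}
where $c$ does not depend on $x$, and $c\ne0$ if the $F_k$ form a basis. Thus exactly one element of $\cE$ takes prescribed values at $N$ points that are distinct modulo $i\pi$. Note that $\cE$ contains all products of $N-1$ factors $\sinh(\lambda-y)$, and that $\widehat g=(-1)^{N-1}g$ for $g\in\cE$.

\emph{Partial fractions.} Let $\rho$ be a rational function of $e^\lambda$ with simple poles, which tends to $0$ as $\Re\lambda\to\pm\infty$. Summing over its poles $y$ modulo $2\pi i$,
\begin{equation}\label{pf}
2\rho(\lambda)=\sum_y\Res_y\rho\,\cdot\coth\frac{\lambda-y}2,\qquad \sum_y\Res_y\rho=0 .
\end{equation}
Indeed, the two sides of the first equality differ by a bounded entire function, hence by a constant, and the limits of this difference at the two infinities are $\pm\sum_y\Res_y\rho$.

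\emph{The Cauchy--Frobenius determinants} \cite{Fro82}, needed only to write the normalizations as products:
\begin{equation}\label{cauchy}
\det\Big[\frac1{\sinh(x_i-y_j)}\Big]=\frac{\det[\coth(x_i-y_j)]}{\cosh\sum_i(x_i-y_i)}
=\frac{\prod_{i<j}\sinh(x_j-x_i)\sinh(y_i-y_j)}{\prod_{i,j}\sinh(x_i-y_j)}.
\end{equation}

\subsection{Proof of Proposition~\ref{p:main}}\label{s:main}

Define the operator $L$ on $\cE$ by
\begin{equation}\label{Ldef}
(Lg)(\xi_i)=f(\xi_i)\,g(\xi_i-\eta),\qquad 1\le i\le N.
\end{equation}
For any basis $g_1,\dots,g_N$ of $\cE$,
\begin{equation}\label{SL}
\det(1+\alpha L)=\frac{\det[g_k(\xi_i)+\alpha f(\xi_i)g_k(\xi_i-\eta)]}{\det[g_k(\xi_i)]}=\bS(\alpha),
\end{equation}
where the last equality follows from linearity in each row and \eqref{vdm}. We take the Lagrange basis
\begin{equation*}
g_k(\lambda)=\frac{P(\lambda)\widehat P(\lambda)}{\sinh(\lambda-p_k)}=\Big(\frac i2\Big)^N\prod_{l\neq k}\sinh(\lambda-p_l),
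\end{equation*}
and identify $L$ with its matrix, $Lg_k=\sum_lg_lL_{lk}$. Dividing row $i$ of both determinants in \eqref{SL} by $(P\widehat P)(\xi_i)$ gives \eqref{Ize}.

Now assume \eqref{cond}. Then \eqref{Ldef} also holds at $\xi_i+i\pi$, so $Lg_k-fg_k^-$ vanishes at every zero of $d$. Hence
\begin{equation}\label{rho}
\rho=\frac{Q^-}{P\,d}\,\big(Lg_k-fg_k^-\big)
=\sum_{l=1}^N\frac{w(\lambda)\,L_{lk}}{\sinh(\lambda-p_l)}-\frac{\tilde w(\lambda-\eta)}{\sinh(\lambda-\eta-p_k)}
\end{equation}
is regular at these zeros. The functions $w$ and $\tilde w$ are bounded at infinity and vanish at each $p_l+i\pi$. So $\rho$ tends to $0$ at infinity, its only poles modulo $2\pi i$ are $p_1,\dots,p_N$ and $p_k+\eta$, and \eqref{pf} reads
\begin{equation}\label{rhopf}
2\rho(\lambda)=\sum_{l=1}^Nw(p_l)L_{lk}\coth\frac{\lambda-p_l}2-\tilde w(p_k)\coth\frac{\lambda-\eta-p_k}2 .
\end{equation}
Put $\lambda=q_j+\eta$. The sum in \eqref{rho} equals $Q^-Lg_k/(Pd)$ and vanishes there, so
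\begin{equation}\label{key}
\sum_{l=1}^N\coth\frac{p_l-q_j-\eta}2\;w(p_l)\,L_{lk}=\tilde w(p_k)\coth\frac{p_k-q_j}2-\frac{2\tilde w(q_j)}{\sinh(p_k-q_j)}.
\end{equation}
The right-hand side is $w(p_k)$ times the coefficient of $\alpha$ in \eqref{Smat}. With $W=\mathrm{diag}(w(p_k))$, this means that
\begin{equation}\label{factor}
\cS^{(\alpha)}=\cS^{(0)}\,W(1+\alpha L)\,W^{-1}.
\end{equation}
Taking determinants gives the first equality in \eqref{Sla}, and the second is \eqref{cauchy}. \qed

\begin{rem}
The proof also covers coinciding roots, and in particular the norm, $P=Q$. If $q_j=p_k$, let $\lambda\to q_j+\eta$ in \eqref{rhopf}. The right-hand side of \eqref{key} becomes $2\tilde w'(p_k)$, so \eqref{factor} holds with $\cS^{(\alpha)}_{jk}=-\coth\frac\eta2+2\alpha\,\tilde w'(p_k)/w(p_k)$.
\end{rem}

\subsection{Proof of Proposition~\ref{p:prod}}\label{s:prod}

This subsection is not used in the rest of the paper. The function $J$ below is, up to a constant, the one used in \cite{PT}. By \eqref{SL}, we can omit the intermediate determinants of \cite{PT} and fix the normalization from a single coefficient.

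Let $\mathcal F=\{\lambda\mapsto g(\lambda/2):g\in\cE\}$. For $u\in\mathcal F$, the functions $H_\pm u=e^{\pm\lambda/2}\widehat Pu$ are combinations of $e^{m\lambda}$ with integer $|m|\le N$. Therefore
\[
G_\pm u=\tfrac12\big(H_\pm u+(-1)^{N-1}\widehat{H_\pm u}\big)
\]
belongs to $\cE$. By the hypothesis on $P$,
\begin{equation}\label{H}
H_-(u^-)=e^{\eta/2-\lambda}\frac{\widehat P}{\widehat P^-}\,(H_+u)^-=-e^{\eta/2-\lambda}\frac{P}{P^-}\,(H_+u)^-\qquad\text{at the zeros of }d.
\end{equation}

Consider
\[
J=e^{-\lambda/2}\,t_\alpha(\lambda-q_j)\Big[\frac{w(\lambda)}{\sinh(\lambda-p_k)}+\frac{\beta\,\tilde w(\lambda-\eta)}{\sinh(\lambda-\eta-p_k)}\Big].
\]
Its residues at $p_k$, $p_k+\eta$, $q_j$ and $q_j+\eta$ are the four terms of $e^{-p_k/2}w(p_k)\bar\cS^{(\alpha,\beta)}_{jk}$. Its other poles are zeros of $d$. Let $v_j=Q/\sinh\frac{\lambda-q_j}2\in\mathcal F$, so that $t_\alpha(\lambda-q_j)=\alpha e^{-\eta/2}v_j^-/Q^--v_j/Q$. The bracket in $J$ equals $Q^-(g_k+\beta fg_k^-)/(Pd)$. By \eqref{H}, the residue at a zero of $d$ is thus the value there of
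\[
-\omega\,\big(H_+v_j+\alpha f\,(H_+v_j)^-\big)\big(g_k+\beta fg_k^-\big),\qquad \omega=\frac{e^{-\lambda}Q^-}{QP\widehat P\,d'}.
\]
Each of $\omega$ and $f$ takes the same value at $\xi_i$ and $\xi_i+i\pi$. Since the residues of $J$ sum to zero,
\[
e^{-p_k/2}w(p_k)\,\bar\cS^{(\alpha,\beta)}_{jk}=2\sum_{i=1}^N\omega(\xi_i)\,[(1+\alpha L)G_+v_j](\xi_i)\,[(1+\beta L)g_k](\xi_i).
\]
By \eqref{SL}, it follows that $\det\bar\cS^{(\alpha,\beta)}=c\,\bS(\alpha)\bS(\beta)$ with $c$ independent of $\alpha$ and $\beta$. The coefficient of $\alpha^N\beta^0$ gives
\[
e^{-N\eta/2}\det\big[1/\sinh\tfrac{p_k-q_j-\eta}2\big]=c\prod_if(\xi_i).
\]
To obtain \eqref{prod}, it remains to check that
\begin{equation}\label{sign}
e^{N\eta/2}\prod_{i=1}^N\frac{P(\xi_i)}{P(\xi_i-\eta)}=(-1)^Ne^{\sum_i(\xi_i-p_i)}.
\end{equation}
The factor $e^{-\lambda}P/P^-$ takes the same value at $\xi_i$ and $\xi_i+i\pi$, so \eqref{H} implies
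\[
[G_-(u^-)](\xi_i)=-e^{\eta/2-\xi_i}\frac{P(\xi_i)}{P(\xi_i-\eta)}\,[G_+u](\xi_i-\eta).
\]
Apply this to the basis $u_k=P/\sinh\frac{\lambda-p_k}2$ of $\mathcal F$. Here $H_\pm u_k=e^{\pm p_k/2}(1+e^{\pm(\lambda-p_k)})g_k$, and hence $G_\pm u_k=e^{\pm p_k/2}g_k$. The shift by $\eta$ has determinant $1$ on both $\mathcal F$ and $\cE$. Taking the determinant in $(i,k)$ and cancelling $\det[g_k(\xi_i)]$ therefore gives \eqref{sign}. \qed

\subsection{Proof of Proposition~\ref{p:tau}}

By \eqref{onshell}, $\tilde f(\xi_i)=-\tau_P(\xi_i)/\tau_Q(\xi_i)$, so the first equality in \eqref{Stau} is \eqref{Ize}. Next, $d(z_j)[\cS_\tau^{(\alpha)}]_{jk}=F_k(z_j)$, where
\[
F_k(\lambda)=\frac{e^\lambda\tau_Q(\lambda)-\theta_Q(p_k)\,d(\lambda)}{\sinh(\lambda-p_k)}-\alpha\,\frac{e^\lambda\tau_P(\lambda)-\theta_P(p_k+\eta)\,d(\lambda)}{\sinh(\lambda-p_k-\eta)}.
\]
Each numerator is $e^{-N\lambda}$ times a polynomial of degree at most $N$ in $e^{2\lambda}$, and vanishes at the zeros of its denominator. Hence $F_k\in\cE$. Its values at the inhomogeneities are
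\begin{equation}\label{Fxi}
F_k(\xi_i)=\nu_i\,[(1+\alpha L)g_k](\xi_i),\qquad \nu_i=\frac{e^{\xi_i}\tau_Q(\xi_i)}{(P\widehat P)(\xi_i)}.
\end{equation}
By \eqref{vdm},
\begin{equation}\label{Fz}
\det[F_k(z_j)]=\frac{V(z)}{V(\xi)}\,\prod_ie^{\xi_i}\tau_Q(\xi_i)\,\det\Big[\frac1{\sinh(\xi_i-p_k)}\Big]\det(1+\alpha L).
\end{equation}
In view of \eqref{cauchy}, this is the second equality in \eqref{Stau}. \qed

\section{Derivation of the form factors}\label{s:ff}

Let $\ell(\lambda)=d(\lambda)/\sinh(\lambda-\xi_n)\in\cE$. For a linear form $\phi$ on $\cE$, let $\ell\otimes\phi$ be the operator $g\mapsto\phi(g)\,\ell$, and put
\[
\bS(\alpha;\phi)=\det(1+\alpha L+\ell\otimes\phi).
\]
When $h_n=1$, the $n$-th argument of $V(\xi^{(1-\bh)})$ is $\xi_n$. Replacing this argument by $\lambda$ defines a function $V_\bh\in\cE$, proportional to $\prod_{m\ne n}\sinh(\lambda-\xi_m^{(1-h_m)})$.

\begin{identity}\label{id}
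For on-shell $P,Q$ and any $\phi$,
\begin{align}
\bS(\alpha;\phi)&=\bS(\alpha)+d'(\xi_n)\sum_{\bh:\,h_n=1}\mu_\bh(\alpha)\,\phi(V_\bh)\label{ida}\\
&=\det\Big[\cS^{(\alpha)}_{jk}-\chi_j\,\frac{\phi(g_k)}{w(p_k)}\Big]\Big/\det\cS^{(0)}\label{idb}\\
&=\mathcal N\det\Big[[\cS^{(\alpha)}_\tau]_{jk}+\frac{\nu_n\,\phi(g_k)}{\sinh(z_j-\xi_n)}\Big].\label{idc}
\end{align}
\end{identity}

\begin{proof}
Since $\ell(\xi_i)=\delta_{in}d'(\xi_n)$, the perturbation adds $d'(\xi_n)\phi(g_k)$ to row $n$ of the numerator in \eqref{SL}. Linearity in each row gives \eqref{ida}.

Write $\ell=\sum_l\ell_lg_l$. The function
\[
\frac{Q^-\ell}{P\,d}=\frac{Q(\lambda-\eta)}{P(\lambda)\sinh(\lambda-\xi_n)}
\]
has residue $w(p_l)\ell_l$ at $p_l$, and its other poles are $\xi_n$ and $\xi_n+i\pi$. It vanishes at $q_j+\eta$, so \eqref{pf} gives $\sum_l\cS^{(0)}_{jl}w(p_l)\ell_l=-\chi_j$. Together with \eqref{factor}, this shows that the matrix in the numerator of \eqref{idb} is $\cS^{(0)}W(1+\alpha L+\ell\otimes\phi)W^{-1}$.

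Finally, \eqref{Fxi} and \eqref{Fz} remain true if we add $\nu_n\phi(g_k)\ell$ to $F_k$ and $\ell\otimes\phi$ to $1+\alpha L$. This gives \eqref{idc}.
\end{proof}

It remains to find $\phi$ for each local operator. By \eqref{left} and \eqref{right},
\begin{equation}\label{diag}
\text{if}\quad\bra PO\ket\bh=o_\bh\,\langle P\ket\bh\ \text{ for all }\bh,\quad\text{then}\quad
\bra PO\ket Q=\sum_\bh\mu_\bh(1)\,o_\bh\,V(\xi^{(1-\bh)}).
\end{equation}

\subsection{The form factor of $\sigma_n^z$}

Let $b_\bh\in\cE$ be defined by $b_\bh(\xi_m)=\tau_P(\xi_m)$ if $h_m=0$, and $b_\bh(\xi_m-\eta)=0$ if $h_m=1$. By \eqref{Bact}, \eqref{left} and \eqref{onshell}, $\bra PB(\lambda)\ket\bh=\epsilon\kappa\,b_\bh(\lambda)\langle P\ket\bh$. For $O=\cT(\xi_n)-2\kappa^{-1}B(\xi_n)$ we thus have
\[
o_\bh=\epsilon\,[\tau_P(\xi_n)-2b_\bh(\xi_n)].
\]
If $h_n=0$, this equals $-\epsilon\tau_P(\xi_n)$. If $h_n=1$, we pass to the roots of $P$ by a sum of residues, an idea taken from \cite{NPT21,PT}. Consider
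\[
\frac{V_\bh}{d}\Big(\frac{b_\bh}{a}+\frac{P^-}{P}\Big).
\]
At each zero of $a$, either $b_\bh$ or $V_\bh$ vanishes. At $\xi_m$ and $\xi_m+i\pi$ with $m\ne n$, $V_\bh$ vanishes if $h_m=1$, and the bracket vanishes by \eqref{onshell} if $h_m=0$. The only poles are therefore the $p_k$ and the two points $\xi_n,\ \xi_n+i\pi$, and the residues at these two points are equal. By \eqref{pf} and \eqref{onshell},
\[
2\,[b_\bh(\xi_n)-\tau_P(\xi_n)]\,V_\bh(\xi_n)=\tau_P(\xi_n)\,d'(\xi_n)\,\phi_z(V_\bh),\qquad
\phi_z(g)=\frac{P(\xi_n)}{P(\xi_n-\eta)}\sum_{k=1}^N\Res_{p_k}\frac{P^-g}{P\,d}.
\]
Hence $o_\bh V_\bh(\xi_n)=-\epsilon\tau_P(\xi_n)[V_\bh(\xi_n)+d'(\xi_n)\phi_z(V_\bh)]$. Now \eqref{diag} and \eqref{ida} give $\bra PO\ket Q=-\epsilon\tau_P(\xi_n)\,\bS(1;\phi_z)$, and \eqref{inverse} gives
\[
\bra P\sigma^z_n\ket Q=c_z\,\bS(1;\phi_z),\qquad\text{with}\quad
\phi_z(g_k)=\frac{P(\xi_n)}{P(\xi_n-\eta)}\,\frac{P(p_k-\eta)\widehat P(p_k)}{d(p_k)}.
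\]
Substitution in \eqref{idb} and \eqref{idc} proves Proposition~\ref{p:z}. \qed

\subsection{The form factors of $\sigma_n^-$ and $\sigma_n^+$}

For $O=D(\xi_n)$, \eqref{Dact} gives $o_\bh=d_\bh(\xi_n)$, which vanishes unless $h_n=1$. If $h_n=1$, then $d_\bh V_\bh$ and $a\ell$ consist of the same $\sinh$ factors, so their ratio is constant. Comparing its value at $\xi_n$ with its limit at $+\infty$, we get
\[
d_\bh(\xi_n)V_\bh(\xi_n)=d'(\xi_n)\,e^{-\eta\sum_m(1-h_m)}\,a(\xi_n)\lim_{\lambda\to+\infty}\frac{V_\bh(\lambda)}{\ell(\lambda)}.
\]
We therefore define
\[
\phi_-(g)=e^{\sum_i(p_i-\xi_i)}a(\xi_n)\lim_{\lambda\to+\infty}\frac{g(\lambda)}{\ell(\lambda)},\qquad\text{so that}\quad
\phi_-(g_k)=\Big(\frac i2\Big)^Ne^{p_k-\xi_n}a(\xi_n).
\]
Since $e^{-\eta\sum_m(1-h_m)}\mu_\bh(1)=\mu_\bh(e^{-\eta})$, formulas \eqref{inverse}, \eqref{diag} and \eqref{ida} give
\[
\bra P\sigma_n^-\ket Q=c_-\big[\bS(e^{-\eta};\phi_-)-\bS(e^{-\eta})\big].
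\]
Substitution in \eqref{idb} and \eqref{idc} proves \eqref{ffm}.

For $\sigma_n^+$ we use the spin-flip symmetry, as in the XXX case \cite{KMNT16}. We have $\sigma_n^+=\kappa^{-2}K^{\otimes N}\sigma_n^-(K^{\otimes N})^{-1}$, and the second formula in \eqref{inverse} gives \eqref{ffp}. This proves Proposition~\ref{p:pm}. \qed

\section{Conclusion}

The Vandermonde, Izergin, Slavnov-type and eigenvalue representations of the scalar product are four ways of computing the determinant of one operator, $1+\alpha L$. The form factors are obtained by adding a rank-one term to it. In the proof of the main formula, the double period of the $Q$-function causes no extra work: condition \eqref{cond} says that the relation defining $L$ holds at all $2N$ zeros of $d$ modulo $2\pi i$, so these zeros drop out of the partial fraction expansion.

\end{document}
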